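\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Ques}{Question}
\theoremstyle{remark}
\newtheorem*{Cmt}{Comment}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\mathbin{\bar\otimes}}

\title{The $\alpha$-$z$-R\'enyi divergence on von Neumann algebras\\
for the whole range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\alpha$-$z$-R\'enyi divergence on an arbitrary von Neumann algebra.
We prove the variational expression, lower semi-continuity, additivity under tensor products, strict positivity and monotonicity in $z$ for all $\alpha\ne1$ and $z>0$.
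This settles the five questions of Kato that remained after the work of Hiai and Jen\v{c}ov\'a.
We also show that the underlying quantity $Q_{\alpha,z}$ is jointly log-convex in $(\alpha,z)$ and, where finite, strictly decreasing in $z$ unless the functionals commute.
We then treat the limits $\alpha\to1$ and $z\to\infty$.
An appendix determines the equality cases of the H\"older and Araki--Lieb--Thirring inequalities in Haagerup $L^p$-spaces for all finite positive exponents.
\end{abstract}

\section{Introduction}

The $\alpha$-$z$-R\'enyi divergence $D_{\alpha,z}$ of two density matrices goes back to Jak\v{s}i\'c, Ogata, Pautrat and Pillet \cite{JOPP} and to Audenaert and Datta \cite{AD}.
It contains the Petz-type R\'enyi divergence ($z=1$) and the sandwiched one ($z=\alpha$).
Zhang \cite{Zh} determined the parameters for which it satisfies the data processing inequality (DPI).
For the two special cases there is a well-developed theory on general von Neumann algebras, see \cite{BST,H18,H21,Je}.
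Mosonyi \cite{Mo} treated the two-parameter family with $\alpha>1$ on infinite-dimensional Hilbert spaces.

Kato and Ueda \cite{KU} defined $D_{\alpha,z}$ on an arbitrary von Neumann algebra by means of Haagerup $L^p$-spaces, and Kato \cite[Theorems 1 and 2]{Ka} established its basic properties.
For $\alpha>1$, Kato obtained lower semi-continuity when $z\ge\alpha/2$, additivity when $z\ge\max\{\alpha-1,\alpha/2\}$, and one half of the variational expression.
The equality case of positivity was left open for small $z$ on both sides of $\alpha=1$.
That paper closes with six questions, which concern, in order, lower semi-continuity, the variational expression, strict positivity, the DPI, monotonicity in $z$, and additivity.

Hiai and Jen\v{c}ov\'a \cite{HJ} answered the question on the DPI.
For $\alpha>1$ they also proved the variational expression when $z\ge\alpha/2$ or the divergence is finite, and monotonicity in $z$ when $z\ge\alpha/2$ or the algebra is finite.
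They obtained monotonicity in $\alpha$ on $(0,1)$ and on $(1,2z]$, the limit $\alpha\nearrow1$ for all $z$, and the limit $\alpha\searrow1$ for $z>1/2$ under a finiteness assumption.
More recently, Kibe and Roy \cite{KR} proved an integral representation and monotonicity along each ray $z=c\alpha$, including small $z$.
To our knowledge, the other five questions have remained open for general algebras, where small $z$ leads to $L^p$-spaces with $p<1$.

In this paper we answer all five, with no restriction on the algebra or on the parameters (Theorems \ref{T1} and \ref{T2}).
The monotonicity properties, strict positivity and the limit $\alpha\to1$ all come from the joint convexity of $\log Q_{\alpha,z}$ in $(\alpha,z)$.
We further show that a finite value of $Q_{\alpha,z}$ is taken at two different $z$ only if the functionals commute (Theorem \ref{T3}); for matrices see Hiai \cite{H94}.
Finally, we prove a Lie--Trotter formula in the norm of $L^1$ as $z\to\infty$.
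We express the limit of $Q_{\alpha,z}$ through relative entropies, except possibly at one endpoint value of $\alpha$ (Theorem \ref{T4}).
That expression is due to Mosonyi and Ogawa \cite{MO} for matrices.
Earlier results on this limit include Araki's Trotter formula for bounded perturbations \cite{Ar} and the treatment of finite algebras in \cite{HJ}.

Two ingredients replace Banach space duality and interpolation.
The first is a factorization lemma.
It is essentially the description of module maps between $L^p$-spaces due to Junge and Sherman \cite{JS} and, for all exponents, to Pavlov \cite{Pa}; we give a direct proof.
The second is the determinant function on the crossed product, which Kosaki \cite{Ko} used for the Araki--Lieb--Thirring (ALT) inequality.
We apply it to truncated densities, whose negative powers are bounded, and combine it with a midpoint argument familiar from matrix analysis \cite[Chapter IX]{Bh}.

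\section{Preliminaries}

\subsection{Notations}

Throughout, $\M$ is a von Neumann algebra and a \emph{state} is a normal state.
Let $\R$ be the crossed product of $\M$ by a modular group, with canonical trace $\tau$ and dual action $\theta$, and let $\widetilde\R$ be the $*$-algebra of $\tau$-measurable operators.
For $0<p\le\infty$, the Haagerup space $L^p=L^p(\M)$ consists of the $x\in\widetilde\R$ with $\theta_r(x)=e^{-r/p}x$ for all $r\in\mathbb R$.
A nonzero operator lies in at most one $L^p$, so we usually write $\|x\|$ for $\|x\|_p$.
The density of $\varphi\in\M_*^+$ is $h_\varphi\in L^1_+$, and $\s(\cdot)$ denotes the support of a positive functional or operator.

We use the following standard facts; see \cite{Te}, \cite[Appendices A and B]{H21} and \cite[Section 2.2]{Ka}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1}
For $a\in L^p$ and $b\in L^q$ we have $\|ab\|=\|\,|a|\,|b^*|\,\|\le\|a\|\|b\|$.
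If $p,q<\infty$, then $\|a\|=\sup\{\|a\xi\|:\xi\in L^q,\ \|\xi\|\le1\}$, as is seen by taking $\xi$ proportional to $|a|^{p/q}$.
\item\label{F2}
For $0<p<\infty$ the map $L^1_+\ni h\mapsto h^{1/p}\in L^p_+$ is norm continuous.
Powers with exponent in $(0,1]$ are operator monotone on $\widetilde\R_+$.
\item\label{F3}
If $a,d\in L^q_+$ and $a^2\le d^2$, then $a=md$ for some $m\in\M\s(d)$.
\item\label{F4}
If $x,d\in\widetilde\R$, $d\ge0$ and $xd=0$, then $x\s(d)=0$.
Two self-adjoint elements of $\widetilde\R$ commute if and only if their spectral projections do.
\end{enumerate}

Let $\mu_u(x)$ be the generalized $s$-numbers of $x\in\widetilde\R$ \cite{FK}.
The operators with $\int_0^1\log_+\mu_u(x)\,du<\infty$ form a $*$-algebra $\A$ containing $\R$ and every $L^p$.
On $\A$ we put
\[
\Lambda(x)=\exp\int_0^1\log\mu_u(x)\,du .
\]
Then $\Lambda(x^*)=\Lambda(x)$ and $\Lambda(|x|^\gamma)=\Lambda(x)^\gamma$ for $\gamma>0$, and $\Lambda(x)\le1$ for contractions $x\in\R$.
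Moreover,
\begin{equation}\label{weyl}
\Lambda(xy)\le\Lambda(x)\Lambda(y)\quad(x,y\in\A),
\qquad
\Lambda(x)=e^{1/p}\|x\|_p\quad(x\in L^p,\ p<\infty).
\end{equation}
The inequality is \cite[Theorem 4.2]{DDSZ}, which extends \cite[Theorem 4.2]{FK}.
The equality follows from $\mu_u(x)=u^{-1/p}\|x\|_p$ \cite[Lemma 4.8]{FK}.

\subsection{Some Lemmas}

The first lemma is well known, but we include the case $q\le1$ for completeness.

\begin{Lem}\label{dense}
If $0<q<\infty$ and $d\in L^q_+$, then $d\M$ is dense in $\s(d)L^q$.
\end{Lem}

\begin{proof}
For $q>1$, an element $\zeta$ of the dual $L^p$-space that annihilates $d\M$ satisfies $\zeta d=0$, and so $\zeta\s(d)=0$.
The Hahn--Banach theorem gives the claim.
It remains to pass from $2q$ to $q$.
Let $E$ be the closure of $d\M$ and apply the claim to $d^{1/2}\in L^{2q}$.
We first get $d^{1/2}L^{2q}\subset E$.
Thus $(d^{1/2}\M)L^{2q}\subset E$, and a second application gives $\s(d)L^{2q}L^{2q}\subset E$.
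By polar decomposition, the last set is $\s(d)L^q$.
\end{proof}

The next lemma is the factorization mentioned in the introduction (cf.\ \cite{JS} and \cite[Theorem 1.8]{Pa}).

\begin{Lem}\label{factor}
Let $p,q,r\in(0,\infty)$ with $1/r=1/p+1/q$.
For $a\in L^r_+$, $b\in L^q_+$ and $C\ge0$, the following are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item $a=yb$ for some $y\in L^p\s(b)$ with $\|y\|\le C$;
\item $\|ah_\omega\|\le C\|bh_\omega\|$ for all $\omega\in\M_*^+$;
\item $\|ac\|\le C\|bc\|$ for all $c\in\M_+$.
\end{enumerate}
The element $y$ in {\rm(a)} is unique.
\end{Lem}

\begin{proof}
Uniqueness follows from \ref{F4}, and (a) implies (b) by H\"older's inequality.
By \ref{F1}, the inequalities in (b) and (c) extend to all elements of $L^1$ and of $\M$, respectively.
If (b) holds, then $\|ac\xi\|\le C\|bc\|\|\xi\|$ for $\xi\in L^1$, and (c) follows from \ref{F1}.

Assume (c) and put $d=(b^2+a^{2r/q})^{1/2}\in L^q_+$.
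By \ref{F3} we can write $b=md$ and $a^{r/q}=m'd$ with $m,m'\in\M\s(d)$.
Then $a=y_0d$, where $y_0=a^{r/p}m'\in L^p\s(d)$.
Condition (c) says that
\begin{equation}\label{dom}
\|y_0\xi\|\le C\|\,|m|\xi\|
\end{equation}
for $\xi\in d\M$.
By Lemma \ref{dense} this holds for all $\xi\in L^q$.

Let $e=\s(|m|)$, $e_n=1_{[1/n,\infty)}(|m|)$ and $y_n=y_0(|m|^{-1}e_n)$.
In \eqref{dom}, replace $\xi$ by $(1-e)\xi$ and by $|m|^{-1}e_n\xi$.
By \ref{F1} we obtain $y_0e=y_0$ and $\|y_n\|\le C$.
Also $y_je_n=y_n$ for $j\ge n$.
We claim that there is $y_\infty\in L^p$ with $\|y_\infty\|\le C$ and $y_\infty e_n=y_n$ for every $n\ge1$.

If $p>2$, any weak cluster point of $(y_n)$ will do.
If $p\le2$, the sequence $(y_ny_n^*)^{p/2}$ is increasing and bounded in $L^1_+$, so it converges in norm.
By \ref{F2}, $y_ny_n^*$ converges in $L^{p/2}$.
Since
\[
(y_j-y_n)(y_j-y_n)^*=y_jy_j^*-y_ny_n^*\qquad(j\ge n),
\]
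the sequence $(y_n)$ is Cauchy, and its limit proves the claim.

Now $(y_\infty|m|-y_0)e_n=0$ for all $n$, and hence $y_\infty|m|=y_0$.
If $m=v|m|$ is the polar decomposition, then $a=y_\infty|m|d=y_\infty v^*b$.
Thus $y=y_\infty v^*\s(b)$ satisfies (a).
\end{proof}

The following is the counterpart of a classical matrix inequality \cite[Section IX.1]{Bh}.

\begin{Lem}\label{swap}
If $x,y\in\A$ and $xy\ge0$, then $\Lambda(xy)\le\Lambda(yx)$.
\end{Lem}

\begin{proof}
From $(xy)^{n+1}=x(yx)^ny$ we get $\Lambda(xy)^{n+1}\le\Lambda(x)\Lambda(y)\Lambda(yx)^n$.
Take $n$th roots and let $n\to\infty$.
\end{proof}

For $b\in\widetilde\R_+$ and $\eps>0$, define $b_\eps=\max\{b,\eps\}$ by functional calculus.
This operator has a bounded inverse, $bb_\eps^{-1}$ is a contraction, and $0\le b_\eps-b\le\eps$.

\begin{Lem}\label{cut}
Let $q,r\in(0,\infty)$ and $b\in L^q_+$.
\begin{enumerate}[label=\rm(\roman*)]
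\item If $x\in\M$ or $x\in L^r$, then $\Lambda(xb_\eps)\to\Lambda(xb)$ as $\eps\searrow0$.
\item Let $a\in L^r_+$ and $1/p=1/r-1/q>0$.
As $\eps\searrow0$, $\Lambda(ab_\eps^{-1})$ increases to $e^{1/p}\|y\|$ if $a=yb$ with $y\in L^p\s(b)$, and to $\infty$ if there is no such $y$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) We have $\Lambda(xb)\le\Lambda(xb_\eps)$ because $bb_\eps^{-1}$ is a contraction.
Let $xb\in L^{l}$, where $l<\infty$.
For $0<\delta<1$, \cite[Lemma 2.5]{FK} gives
\[
\mu_u(xb_\eps)\le\mu_{(1-\delta)u}(xb)+\eps\mu_{\delta u}(x).
\]
By monotone convergence, $\limsup_\eps\Lambda(xb_\eps)\le(1-\delta)^{-1/l}\Lambda(xb)$.
Now let $\delta\searrow0$.

(ii) For $\eps'<\eps$ the operator $b_{\eps'}b_\eps^{-1}$ is a contraction, so $\Lambda(ab_\eps^{-1})$ increases as $\eps\searrow0$.
Write its limit as $e^{1/p}C$ with $C\in[0,\infty]$.
If $a=yb$, then $\Lambda(ab_\eps^{-1})\le\Lambda(y)$, and so $C\le\|y\|$.
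Conversely, suppose that $C<\infty$.
For $c\in\M_+$,
\[
\Lambda(ac)\le\Lambda(ab_\eps^{-1})\Lambda(b_\eps c)\longrightarrow e^{1/p}C\Lambda(bc)
\]
by (i).
In view of \eqref{weyl}, this means $\|ac\|\le C\|bc\|$.
Lemma \ref{factor} then provides $y$ with $\|y\|\le C$.
\end{proof}

\section{Definition of the $\alpha$-$z$-R\'enyi divergence and known facts}

From now on we write $h=h_\psi$ and $k=h_\varphi$ for $\psi,\varphi\in\M_*^+$.
We use the definition of \cite{KU} in the equivalent form given by \cite[Lemma 7]{Ka}.

\begin{Def}
Let $\alpha,z>0$ with $\alpha\ne1$.
If $\alpha<1$, put $y_{\alpha,z}=h^{\alpha/2z}k^{(1-\alpha)/2z}$.
If $\alpha>1$, let $y_{\alpha,z}$ be the solution $y\in L^{2z}\s(\varphi)$, when there is one, of
\begin{equation}\label{defy}
h^{\alpha/2z}=y\,k^{(\alpha-1)/2z}.
\end{equation}
Set $Q_{\alpha,z}(\psi\|\varphi)=\|y_{\alpha,z}\|^{2z}$, with the value $\infty$ if \eqref{defy} has no solution.
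For $\psi\ne0$, set
\[
D_{\alpha,z}(\psi\|\varphi)=\frac1{\alpha-1}\log\frac{Q_{\alpha,z}(\psi\|\varphi)}{\psi(1)} .
\]
\end{Def}

We omit the argument $(\psi\|\varphi)$ when it is clear.
If $Q_{\alpha,z}<\infty$, we put $x_{\alpha,z}=y_{\alpha,z}^*y_{\alpha,z}$, so that $Q_{\alpha,z}=\tr x_{\alpha,z}^z$.
By \ref{F4}, $\s(\psi)y_{\alpha,z}=y_{\alpha,z}$.
For $\alpha>1$, finiteness forces $\s(\psi)\le\s(\varphi)$, and $x_{\alpha,z}$ is the unique $x\in\s(\varphi)L^z\s(\varphi)$ with
\begin{equation}\label{defx}
h^{\alpha/z}=k^{(\alpha-1)/2z}\,x\,k^{(\alpha-1)/2z}.
\end{equation}
For $\alpha<1$, we have $Q_{\alpha,z}=0$ exactly when $\s(\psi)\s(\varphi)=0$.
If $\psi$ is a state and $s,t>0$, the definition reads
\begin{equation}\label{dict}
\|h^sk^t\|=Q_{\alpha,z}^{\,s+t}=e^{-tD_{\alpha,z}},
\qquad\text{where }\ \alpha=\frac{s}{s+t},\quad z=\frac1{2(s+t)} .
\end{equation}

Let $D(\psi\|\varphi)$ be Araki's relative entropy, which is jointly lower semi-continuous, and put $D_1=D(\psi\|\varphi)/\psi(1)$.
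We rely on the following known results.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1}
For $\lambda,\nu>0$, $Q_{\alpha,z}(\lambda\psi\|\nu\varphi)=\lambda^\alpha\nu^{1-\alpha}Q_{\alpha,z}(\psi\|\varphi)$.
For $\alpha<1$, $Q_{\alpha,z}$ is jointly norm continuous.
For $\alpha>1$ and $z\ge\alpha-1$, it is nonincreasing in $\varphi$.
See \cite[Theorems 1 and 2]{Ka}.
\item\label{K2}
$Q_{\alpha,z}$ is multiplicative under tensor products if $\alpha<1$, or if both factors are finite \cite[Proposition 10]{KU}.
\item\label{K3}
As $\alpha\nearrow1$, we have $Q_{\alpha,1}\to\psi(\s(\varphi))$ and $D_{\alpha,1}\to D_1$.
If $D_{\alpha,1}<\infty$ for some $\alpha>1$, then also $D_{\alpha,1}\to D_1$ as $\alpha\searrow1$.
See \cite[Section 5]{H18}.
The first limit follows by dominated convergence from the spectral decomposition of the relative modular operator.
\end{enumerate}

\section{Properties of the $\alpha$-$z$-R\'enyi divergence}

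\subsection{Properties for $\alpha>1$}

The following theorem answers Questions 1, 2 and 6 of \cite{Ka}.
The corresponding statements for $\alpha<1$ are in \cite{HJ,Ka,KU}.

\begin{Thm}\label{T1}
Let $\alpha>1$, $z>0$ and $\psi,\varphi\in\M_*^+$.
\begin{enumerate}[label=\rm(\roman*)]
\item (\emph{Variational expression})
\[
Q_{\alpha,z}(\psi\|\varphi)=\sup_{c\in\M_+}\Bigl\{
\alpha\tr\bigl((c^{1/2}h^{\alpha/z}c^{1/2})^{z/\alpha}\bigr)
-(\alpha-1)\tr\bigl((c^{1/2}k^{(\alpha-1)/z}c^{1/2})^{z/(\alpha-1)}\bigr)\Bigr\}.
\]
\item (\emph{Lower semi-continuity})
$Q_{\alpha,z}$ is jointly lower semi-continuous on $\M_*^+\times\M_*^+$ in the norm topology.
The same holds for $D_{\alpha,z}$ on the pairs with $\psi\ne0$.
\item (\emph{Approximation})
If $z\ge\alpha-1$, then $Q_{\alpha,z}(\psi\|\varphi+\eps\psi)$ increases to $Q_{\alpha,z}(\psi\|\varphi)$ as $\eps\searrow0$.
\item (\emph{Additivity under tensor products})
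Let $\psi_i,\varphi_i$ be normal positive functionals on von Neumann algebras $\M_i$, $i=1,2$.
With the convention $0\cdot\infty=0$,
\[
Q_{\alpha,z}(\psi_1\ot\psi_2\|\varphi_1\ot\varphi_2)
=Q_{\alpha,z}(\psi_1\|\varphi_1)\,Q_{\alpha,z}(\psi_2\|\varphi_2).
\]
Hence $D_{\alpha,z}$ is additive.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $s=\alpha/2z$ and $t=(\alpha-1)/2z$.

(i) The two traces are $A=\|h^sc^{1/2}\|^{2z/\alpha}$ and $B=\|k^tc^{1/2}\|^{2z/(\alpha-1)}$.
Replacing $c$ by $\nu^{\alpha/z}c$ and optimizing over $\nu\ge0$ gives
\[
\sup_{\nu\ge0}\bigl\{\alpha\nu A-(\alpha-1)\nu^{\alpha/(\alpha-1)}B\bigr\}
=A^\alpha B^{1-\alpha}
=\biggl(\frac{\|h^sc^{1/2}\|}{\|k^tc^{1/2}\|}\biggr)^{2z}.
\]
Here the value is $0$ if $A=0$, and $\infty$ if $B=0<A$.
So the supremum in (i) is at most $C^{2z}$ if and only if $\|h^sc\|\le C\|k^tc\|$ for all $c\in\M_+$.
By Lemma \ref{factor} with $p=2z$, this is equivalent to $Q_{\alpha,z}\le C^{2z}$.

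(ii) For fixed $c$, both $A$ and $B$ are continuous in $(\psi,\varphi)$ by \ref{F1} and \ref{F2}.
Thus (i) exhibits $Q_{\alpha,z}$ as a supremum of continuous functions.

(iii) This follows from (ii) and the order relation in \ref{K1}.

(iv) We may assume $\psi_1,\psi_2\ne0$, so that both factors are positive.
By \ref{K2}, it suffices to show that both factors are finite whenever the left-hand side has a finite value $C^{2z}$.
Apply Lemma \ref{factor}(b) on $\M_1\ot\M_2$ to product functionals $\omega_1\ot\omega_2$.
Each of the two norms there is a power of a quantity $Q_{\alpha',z'}$ with $\alpha'<1$, so it factorizes by \ref{K2}.
Therefore
\[
\|h_{\psi_1}^sh_{\omega_1}\|\,\|h_{\psi_2}^sh_{\omega_2}\|
\le C\,\|h_{\varphi_1}^th_{\omega_1}\|\,\|h_{\varphi_2}^th_{\omega_2}\| .
\]
With $\omega_2=\psi_2$, we get $\|h_{\psi_1}^sh_{\omega_1}\|\le C'\|h_{\varphi_1}^th_{\omega_1}\|$ for all $\omega_1$ and some $C'<\infty$.
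By Lemma \ref{factor} the first factor is finite, and by symmetry so is the second.
\end{proof}

\subsection{Dependence on $\alpha$ and $z$}

We now consider both sides of $\alpha=1$ together, with the convention $Q_{1,z}=\psi(1)$.
Parts (ii) and (iv) of the next theorem answer Questions 5 and 3 of \cite{Ka}.

\begin{Thm}\label{T2}
Let $\psi,\varphi\in\M_*^+$ with $\psi\ne0$.
\begin{enumerate}[label=\rm(\roman*)]
\item (\emph{Joint log-convexity})
If $\s(\psi)\s(\varphi)\ne0$, then $(\alpha,z)\mapsto\log Q_{\alpha,z}\in(-\infty,\infty]$ is convex on $(0,\infty)^2$.
\item (\emph{Monotonicity})
$Q_{\alpha,z}$ is nonincreasing in $z\in(0,\infty)$, and $D_{\alpha,z}$ is nondecreasing in $\alpha\in(0,\infty)\setminus\{1\}$.
Moreover, if $|\alpha-1|/z\le|\alpha'-1|/z'$, then
\begin{equation}\label{twopar}
D_{\alpha,z}\le D_{\alpha',z'}\quad(1<\alpha\le\alpha'),
\qquad
D_{\alpha,z}\ge D_{\alpha',z'}\quad(\alpha'\le\alpha<1).
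\end{equation}
\item (\emph{Limit at $\alpha=1$})
$D_{\alpha,z}\to D_1$ as $\alpha\nearrow1$ and $(1-\alpha)/z\to0$.
If $Q_{\alpha_0,z_0}<\infty$ for some $\alpha_0>1$ and $z_0>0$, then also $D_{\alpha,z}\to D_1$ as $\alpha\searrow1$ and $(\alpha-1)/z\to0$.
In particular, these limits hold for each fixed $z>0$.
In all cases, $D_{\alpha,z}\ge D_1$ for $\alpha>1$.
\item (\emph{Strict positivity})
If $\psi,\varphi$ are states and $\alpha<1$, then
\begin{equation}\label{pinsker}
-\log Q_{\alpha,z}\ge\tfrac18\min\{2\alpha,\,2(1-\alpha),\,z\}\,\|\psi-\varphi\|^2 .
\end{equation}
For all $\alpha\ne1$, $z>0$ and $\psi,\varphi\ne0$, we have $D_{\alpha,z}\ge\log(\psi(1)/\varphi(1))$, with equality if and only if $\psi/\psi(1)=\varphi/\varphi(1)$.
\end{enumerate}
\end{Thm}

\begin{proof}
By \ref{K1} we may assume that $\psi$ is a state, so that $\Lambda(h^s)=e^s$.
For $\eps>0$ define
\[
F_\eps(s,t)=\log\Lambda(h^sk_\eps^t)-s-t\qquad(s>0,\ t\in\mathbb R).
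\]
With $K=\max\{\Lambda(k_\eps),1/\eps\}$ we have $\Lambda(k_\eps^t)\le K^{|t|}$.
Applying \eqref{weyl} to $h^sk_\eps^t$ and to $h^s=(h^sk_\eps^t)k_\eps^{-t}$ gives $|F_\eps(s,t)|\le|t|(1+\log K)$.
Thus $F_\eps$ is locally bounded and $F_\eps(s,0)=0$.

Let $(s,t)$ be the midpoint of $(s_0,t_0)$ and $(s_1,t_1)$, where $s_0\le s_1$.
Apply Lemma \ref{swap} to $x=h^{s-s_0}$ (read as $1$ if $s=s_0$) and $y=h^{s_0}k_\eps^{2t}h^s$.
We obtain
\[
\Lambda(h^sk_\eps^t)^2=\Lambda(h^sk_\eps^{2t}h^s)
\le\Lambda(h^{s_0}k_\eps^{t_0+t_1}h^{s_1})
\le\Lambda(h^{s_0}k_\eps^{t_0})\,\Lambda(h^{s_1}k_\eps^{t_1}).
\]
So $F_\eps$ is midpoint convex.
Being locally bounded, it is convex and continuous on the open half-plane $s>0$.

Now apply Lemma \ref{cut} to $b=k^{|t|}$, with truncation level $\eps^{|t|}$, using part (i) for $t>0$ and part (ii) for $t<0$.
This shows that, for all $\alpha,z>0$,
\begin{equation}\label{limF}
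\log Q_{\alpha,z}=\lim_{\eps\searrow0}\,2z\,F_\eps\Bigl(\frac{\alpha}{2z},\frac{1-\alpha}{2z}\Bigr)
\quad\text{in }[-\infty,\infty].
\end{equation}

(i) The function under the limit in \eqref{limF} is the perspective of $F_\eps$ composed with an affine map.
It is therefore convex in $(\alpha,z)$.
The limit never equals $-\infty$ when $\s(\psi)\s(\varphi)\ne0$, so it is convex too.

(ii) For fixed $z$, the function under the limit in \eqref{limF} is convex in $\alpha$ and vanishes at $\alpha=1$.
Its quotient by $\alpha-1$ is thus nondecreasing, and so is the limit $D_{\alpha,z}$ of these quotients.
Next we claim that
\begin{equation}\label{cone}
F_\eps(s,\lambda t')\le\lambda F_\eps(s',t')\qquad(0<\lambda\le1,\ s\ge\lambda s').
\end{equation}
If $\lambda<1$ and $s>\lambda s'$, then $(s,\lambda t')=\lambda(s',t')+(1-\lambda)(s'',0)$ with $s''>0$, and \eqref{cone} follows from convexity.
The remaining cases follow by continuity.

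Let $(\alpha,z)$ and $(\alpha',z')$ be as in \eqref{twopar}.
Put $(s,t)=(\alpha,1-\alpha)/2z$ and $(s',t')=(\alpha',1-\alpha')/2z'$.
Then $\lambda=t/t'$ lies in $(0,1]$.
Also $s\ge\lambda s'$, because $\alpha/|\alpha-1|\ge\alpha'/|\alpha'-1|$.
Hence \eqref{cone} gives $F_\eps(s,t)/|t|\le F_\eps(s',t')/|t'|$.
Since $-F_\eps(s,t)/t\to D_{\alpha,z}$ by \eqref{limF}, we obtain \eqref{twopar}.
The case $\alpha=\alpha'$ is the monotonicity in $z$.

(iii) By \eqref{twopar}, the first limit exists and equals $\sup\{D_{\alpha',z'}:\alpha'<1,\ z'>0\}$.
Evaluating it along $z=1$ gives $D_1$, by \ref{K3}.
Similarly, the second limit exists and equals $\inf\{D_{\alpha',z'}:\alpha'>1,\ z'>0\}$.
By assumption this infimum is not $+\infty$, so $D_{\alpha,1}<\infty$ for some $\alpha>1$, and \ref{K3} applies again.
The last assertion follows from the first limit and monotonicity in $\alpha$.

(iv) Let $\psi,\varphi$ be states.
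Inequality \eqref{pinsker} is trivial if their supports are orthogonal.
Otherwise $-\log Q_{\alpha,z}$ is concave on $(0,1)\times(0,\infty)$ by (i), and it is nonnegative by H\"older's inequality.
If $0<\lambda<\min\{2\alpha,2(1-\alpha),z\}$, then
\[
(\alpha,z)=\lambda(\tfrac12,1)+(1-\lambda)(\alpha'',z'')
\]
for a point $(\alpha'',z'')$ of this region.
Hence $-\log Q_{\alpha,z}\ge-\lambda\log A$, where $A=Q_{1/2,1}=\tr(h^{1/2}k^{1/2})$.
On the other hand,
\[
\|\psi-\varphi\|^2\le\|h^{1/2}-k^{1/2}\|_2^2\,\|h^{1/2}+k^{1/2}\|_2^2=4(1-A^2)\le-8\log A .
\]
This proves \eqref{pinsker}.
For $\alpha>1$ we have $D_{\alpha,z}\ge D_{1/2,z}$ by (ii).
So for all parameters, $D_{\alpha,z}>0$ when $\psi\ne\varphi$, while clearly $D_{\alpha,z}=0$ when $\psi=\varphi$.
The general statement follows by scaling.
\end{proof}

To study equality in the monotonicity in $z$, we attach two states to $y_{\alpha,z}$.
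When $0<Q_{\alpha,z}<\infty$, define $\omega_{\alpha,z}$ and $\omega'_{\alpha,z}$ by
\begin{equation}\label{escort}
|y_{\alpha,z}|^{2z}=Q_{\alpha,z}\,h_{\omega_{\alpha,z}},
\qquad
|y_{\alpha,z}^*|^{2z}=Q_{\alpha,z}\,h_{\omega'_{\alpha,z}} .
\end{equation}
The first is the escort state of \cite{KR}.
The two coincide exactly when $y_{\alpha,z}$ is normal.

\begin{Prop}\label{normal}
Let $\psi,\varphi$ be states, $\alpha\ne1$, $z\ge2$ and $0<Q_{\alpha,z}<\infty$.
Then
\[
\|\omega_{\alpha,z}-\omega'_{\alpha,z}\|^2\le8\log\frac{Q_{\alpha,z}}{Q_{\alpha,2z}} .
\]
\end{Prop}

\begin{proof}
Put $s=\alpha/2z$, $t=|\alpha-1|/2z$ and $d=k^{t/2}$.
Let $y=y_{\alpha,z}^*=k^th^s$ if $\alpha<1$, and $y=y_{\alpha,z}$ if $\alpha>1$.
By Theorem \ref{T2}(ii), the operator $x=x_{\alpha,2z}$ exists, and it is nonzero.
We have
\[
dx=yd .
\]
For $\alpha<1$ this is immediate from $x=dh^sd$.
For $\alpha>1$ it follows from $dxd=h^s=yd^2$ and \ref{F4}.
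Consequently $dx^{2n}=y^{2n}d$, and
\begin{equation}\label{upper}
\|dx^{2n}\|\le\|y^2\|^n\|d\| .
\end{equation}

Write $x=\|x\|h_\rho^{1/2z}$, where $\rho$ is a state with $\s(\rho)\le\s(\varphi)$.
By \eqref{dict},
\[
\|dx^{2n}\|=\|x\|^{2n}\,Q_{\alpha_n,z_n}(\rho\|\varphi)^{n/z+t/2},
\]
where $\alpha_n\nearrow1$ and $z_n\to0$.
For large $n$ we have $Q_{\alpha_n,z_n}(\rho\|\varphi)\ge Q_{\alpha_n,1}(\rho\|\varphi)$, and the latter tends to $1$ by \ref{K3}.
Taking $n$th roots in \eqref{upper}, we conclude that $\|x\|^2\le\|y^2\|$.
Therefore, by \ref{F1} and \eqref{dict},
\[
Q_{\alpha,2z}=\|x\|^{2z}\le\|\,|y|\,|y^*|\,\|^{z}
=Q_{\alpha,z}\,Q_{1/2,z/2}(\omega_{\alpha,z}\|\omega'_{\alpha,z}).
\]
Now apply \eqref{pinsker} to the last factor.
\end{proof}

\begin{Thm}[Strict monotonicity in $z$]\label{T3}
Let $\psi,\varphi\in\M_*^+$, $\alpha\ne1$ and $0<z_1<z_2$, and assume $Q_{\alpha,z_2}<\infty$.
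Then $Q_{\alpha,z_1}=Q_{\alpha,z_2}$ if and only if $h_\psi h_\varphi=h_\varphi h_\psi$.
In particular, if the Petz-type and sandwiched R\'enyi divergences of the same order are finite and equal, then $h_\psi$ and $h_\varphi$ commute.
\end{Thm}

\begin{proof}
Suppose that $h$ and $k$ commute.
If $\alpha<1$, then $x_{\alpha,z}^z=h^\alpha k^{1-\alpha}$ for every $z$.
If $\alpha>1$, then $x=x_{\alpha,z_2}$ commutes with $k$ by \eqref{defx} and \ref{F4}.
Raising \eqref{defx} to the power $z_2/z_1$ shows that $x_{\alpha,z_1}=x^{z_2/z_1}$.
In both cases $Q_{\alpha,z_1}=Q_{\alpha,z_2}$.

Conversely, suppose that the two values agree.
If they vanish, then $hk=kh=0$.
Otherwise we may assume that $\psi,\varphi$ are states.
The function $z\mapsto\log Q_{\alpha,z}$ is convex and nonincreasing, so it is constant on $[z_1,\infty)$.
Fix $z\ge\max\{z_1,2\}$ with $2z>2+|\alpha-1|$.
Take $s,t,y$ as in the preceding proof and put $b=k^t$.
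By Proposition \ref{normal}, $y$ is normal.
Moreover,
\[
yb=by^*,\qquad \s(\varphi)y=y .
\]
Indeed, $yb$ is self-adjoint, being $bh^sb$ if $\alpha<1$ and $h^s$ if $\alpha>1$.
The second identity is clear if $\alpha<1$, and follows from $\s(\psi)\le\s(\varphi)$ if $\alpha>1$.
By normality, $y\s(\varphi)=y$ as well.

Write $y=y_1+iy_2$ with commuting self-adjoint $y_1,y_2$.
Then
\begin{equation}\label{comm}
(y_1b-by_1)+i(y_2b+by_2)=0 .
\end{equation}
Choose $\gamma>0$ with $(\gamma+2)/2z+t=1$.
Multiply \eqref{comm} by $y_2|y_2|^\gamma$, which commutes with $y_1$ and $y_2$, and apply $\tr$.
The commutator term vanishes by cyclicity, leaving $\tr(|y_2|^{\gamma+2}b)=0$.
Thus $|y_2|^{\gamma/2+1}b^{1/2}=0$, and so $y_2=y_2\s(\varphi)=0$.

Hence $y=y^*$ and $yb=by$.
If $\alpha<1$, the first equality says that $bh^s=h^sb$.
If $\alpha>1$, the second shows that $h^s=yb$ commutes with $b$.
By \ref{F4}, $h$ and $k$ commute.
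\end{proof}

\subsection{The limit $z\to\infty$}

By Theorem \ref{T2}(ii), the limit $Q_{\alpha,\infty}=\lim_{z\to\infty}Q_{\alpha,z}$ exists.
For positive definite matrices it is the log-Euclidean quantity $\operatorname{Tr}\exp(\alpha\log h+(1-\alpha)\log k)$.

\begin{Thm}\label{T4}
Let $\psi,\varphi$ be states and $\alpha\ne1$.
Assume that $Q_{\alpha,z}<\infty$ for some $z>0$, which is automatic if $\alpha<1$.
\begin{enumerate}[label=\rm(\roman*)]
\item (\emph{Lie--Trotter formula})
The operators $x_{\alpha,z}^z$ converge in the norm of $L^1$ as $z\to\infty$.
\item (\emph{Entropic expression})
Suppose that $\alpha<1$, or that $Q_{\alpha',z'}<\infty$ for some $\alpha'>\alpha>1$ and $z'>0$.
Then
\begin{equation}\label{logE}
\log Q_{\alpha,\infty}=\max_\rho\bigl\{(\alpha-1)D(\rho\|\varphi)-\alpha D(\rho\|\psi)\bigr\},
\end{equation}
where $\rho$ runs over the states with $D(\rho\|\psi)<\infty$.
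If $Q_{\alpha,\infty}>0$, the maximum is attained at the normalized limit in {\rm(i)}.
\end{enumerate}
\end{Thm}

\begin{proof}
We use the variable $\sigma=1/z$.
For small $\sigma>0$, let $y_\sigma,x_\sigma,\omega_\sigma,\omega'_\sigma$ denote the objects attached to $(\alpha,1/\sigma)$.
Put $g(\sigma)=\log Q_{\alpha,1/\sigma}$, which decreases to $L=\log Q_{\alpha,\infty}$ as $\sigma\searrow0$.

(i) If $L=-\infty$, the limit is $0$.
Assume $L>-\infty$.
Since $x_\sigma=e^{\sigma g(\sigma)}h_{\omega_\sigma}^\sigma$, we must show that $\omega_\sigma$ converges.
Take $\delta>0$ so small that $g(2\delta)<\infty$ and $4\delta\max\{1,\alpha\}<1$.
For $w=\sigma+iu$ in the strip $0<\Re w<2\delta$, put
\[
X(w)=k^{i(1-\alpha)u/2}\,y_\sigma^*\,h^{i\alpha u}\,y_\sigma\,k^{i(1-\alpha)u/2},
\]
where the imaginary powers are partial isometries in $\R$, taken on the supports.
Then $X(\sigma)=x_\sigma$.

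Let $\omega$ be a state with $\s(\omega)\le\s(\varphi)$, and let $b_1,b_2\in L^4$.
The operator $b_1^*X(w)b_2h_\omega^{1/2-w}$ lies in $L^1$, because the imaginary exponents add up to zero.
By \eqref{weyl}, its norm is at most $e^{\sigma g(\sigma)}\|b_1\|\|b_2\|$.
Define
\[
G_b(w)=\tr\bigl(b^*X(w)\,b\,h_\omega^{1/2-w}\bigr)\qquad(b\in\s(\varphi)L^4).
\]
If $b=k^{1/4}c$ with $c\in\M$, then, for both $\alpha<1$ and $\alpha>1$,
\[
G_b(w)=\tr\bigl(c^*k^{1/4+(1-\alpha)w/2}\,h^{\alpha w}\,k^{1/4+(1-\alpha)w/2}\,c\,h_\omega^{1/2-w}\bigr).
\]
This function is analytic.
Indeed, complex powers with positive real part are differentiable in the measure topology, which agrees with the norm topology on $L^1$ \cite[Chapter II]{Te}.
By Lemma \ref{dense} and the bound above, every $G_b$ is a uniform limit of such functions.

In particular, $G=G_b$ with $b=h_\omega^{1/4}$ is analytic and satisfies $|G(w)|\le e^{g(2\delta)\Re w}$.
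At real points,
\[
G(\sigma)=e^{\sigma g(\sigma)}Q_{1-\sigma,1}(\omega\|\omega_\sigma).
\]
So $H(w)=1-\Re\bigl(e^{-wg(2\delta)}G(w)\bigr)$ is a nonnegative harmonic function on the strip.
Now fix $\sigma\in(0,\delta]$, choose $\omega=\omega_\sigma$, and put $\Delta(\delta)=g(2\delta)-L$.
Then
\[
H(\sigma)=1-e^{-\sigma(g(2\delta)-g(\sigma))}\le\sigma\Delta(\delta).
\]
Harnack's inequality in the disc $|w-\delta|<\delta$ gives $H(\delta)\le(2\delta/\sigma)H(\sigma)\le2\delta\Delta(\delta)$.
Since $g(\delta)\le g(2\delta)$, it follows that
\[
Q_{1-\delta,1}(\omega_\sigma\|\omega_\delta)\ge1-2\delta\Delta(\delta)\qquad(0<\sigma\le\delta).
\]
As $\Delta(\delta)\to0$, inequality \eqref{pinsker} shows that $\sup_{\sigma\le\delta}\|\omega_\sigma-\omega_\delta\|\to0$.
Hence $\omega_\sigma$ converges to a state $\eta$, which proves (i).
Letting $\sigma\searrow0$ in the last display and using \ref{K1}, we also obtain
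\begin{equation}\label{rate}
Q_{1-\delta,1}(\eta\|\omega_\delta)=1-o(\delta)\qquad(\delta\searrow0).
\end{equation}

(ii) We begin with a remark on the Hilbert space $L^2$.
Fix a state $\rho$ and put $\xi=h_\rho^{1/2}$.
Say that a family $\xi_\sigma\in L^2$ has \emph{slope} $a\in\mathbb R$ if
\[
\langle\xi,\xi_\sigma\rangle=1+a\sigma+o(\sigma),\qquad
\|\xi_\sigma\|^2=1+2a\sigma+o(\sigma).
\]
In that case $\|\xi_\sigma-\xi\|^2=o(\sigma)$.
So two families with slopes $a$ and $a'$ satisfy
\begin{equation}\label{slope}
\langle\xi_\sigma,\xi'_\sigma\rangle=1+(a+a')\sigma+o(\sigma).
\end{equation}
If $\chi$ is a state with $D(\rho\|\chi)<\infty$ and $\gamma>0$, then $h_\chi^{\gamma\sigma}h_\rho^{1/2-\gamma\sigma}$ has slope $-\gamma D(\rho\|\chi)$.
This follows from \ref{K3}, since the two quantities to be expanded are $Q_{1-\gamma\sigma,1}(\rho\|\chi)$ and $Q_{1-2\gamma\sigma,1}(\rho\|\chi)$.
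Below, $s=\alpha\sigma/2$ and $t=|\alpha-1|\sigma/2$.

\smallskip
\emph{The case $\alpha<1$.}
Let $D(\rho\|\psi)$ and $D(\rho\|\varphi)$ be finite.
By H\"older's inequality,
\[
\bigl|\langle h^sh_\rho^{1/2-s},\,k^th_\rho^{1/2-t}\rangle\bigr|
=\bigl|\tr(y_\sigma h_\rho^{1-\sigma/2})\bigr|\le e^{\sigma g(\sigma)/2}.
\]
Together with \eqref{slope}, this gives $-\alpha D(\rho\|\psi)-(1-\alpha)D(\rho\|\varphi)\le L$.
The same inequality is trivial if $D(\rho\|\varphi)=\infty$.
It remains to show that $\eta$ attains the bound when $L>-\infty$.

We use a difference quotient of the kind employed in \cite{KR}.
The function $F(s',t')=\log\|h^{s'}k^{t'}\|$ is the limit of the $F_\eps$, so it is convex for $s',t'>0$.
By \ref{F1} and \eqref{escort}, for $u>0$,
\[
F(s+u,t)-F(s,t)=\log\|h_{\omega'_\sigma}^{\sigma/2}h^u\|,\qquad
F(s,t+u)-F(s,t)=\log\|h_{\omega_\sigma}^{\sigma/2}k^u\| .
\]
Divide by $u$ and let $u\searrow0$.
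By \eqref{dict} and Theorem \ref{T2}(iii), the limits are $-D(\omega'_\sigma\|\psi)$ and $-D(\omega_\sigma\|\varphi)$, respectively.
For $\lambda>0$, monotonicity in $z$ and convexity give
\[
(1+\lambda)F(s,t)\le F\bigl((1+\lambda)s,(1+\lambda)t\bigr)
\le\tfrac12F(s+2\lambda s,t)+\tfrac12F(s,t+2\lambda t).
\]
Subtract $F(s,t)=\sigma g(\sigma)/2$, divide by $\lambda\sigma/2$, and let $\lambda\searrow0$.
The result is
\[
\alpha D(\omega'_\sigma\|\psi)+(1-\alpha)D(\omega_\sigma\|\varphi)\le-g(\sigma)\le-L .
\]
By (i) and Proposition \ref{normal}, both $\omega_\sigma$ and $\omega'_\sigma$ tend to $\eta$.
Lower semi-continuity of $D$ finishes this case.

\smallskip
\emph{The case $\alpha>1$.}
Here $g(\sigma)\ge L\ge0$ by Theorem \ref{T2}(iv).
For every state $\rho$, equation \eqref{defy} gives $\|h^sh_\rho\|\le e^{\sigma g(\sigma)/2}\|k^th_\rho\|$.
Take logarithms, divide by $\sigma/2$, and use \eqref{dict} and Theorem \ref{T2}(iii).
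As $\sigma\searrow0$, we obtain
\[
(\alpha-1)D(\rho\|\varphi)\le L+\alpha D(\rho\|\psi).
\]
It remains to show that $\eta$ attains this bound with finite entropies.

We first prove $D(\eta\|\varphi)<\infty$.
Put $\kappa=\alpha'/\alpha>1$ and $\zeta=\kappa/\sigma$.
For small $\sigma$ we have $Q_{\alpha',\zeta}\le Q_{\alpha',z'}<\infty$.
Note that $\alpha'/2\zeta=s$ and $(\alpha'-1)/2\zeta=t+(\kappa-1)/2\zeta$.
Uniqueness in \eqref{defy} therefore yields $y_\sigma=y_{\alpha',\zeta}\,k^{(\kappa-1)/2\zeta}$.
If $y_\sigma=v|y_\sigma|$ is the polar decomposition, this becomes
\[
h_{\omega_\sigma}^{\kappa/2\zeta}=e^{-\sigma g(\sigma)/2}\,v^*y_{\alpha',\zeta}\,k^{(\kappa-1)/2\zeta}.
\]
Thus $Q_{\kappa,\zeta}(\omega_\sigma\|\varphi)\le Q_{\alpha',z'}$.
By Theorem \ref{T2}(iii), $D(\omega_\sigma\|\varphi)\le(\kappa-1)^{-1}\log Q_{\alpha',z'}$.
Lower semi-continuity gives $D(\eta\|\varphi)<\infty$.

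Now take $\rho=\eta$ in the remark on $L^2$.
The function $\beta\mapsto-\log Q_{\beta,1}(\eta\|\omega_\sigma)$ is nonnegative and concave on $(0,1)$, so its quotient by $\beta$ is nonincreasing.
Hence \eqref{rate} also gives $Q_{1-\sigma/2,1}(\eta\|\omega_\sigma)=1-o(\sigma)$.
These two estimates show that
\[
\xi_\sigma=x_\sigma^{1/2}h_\eta^{1/2-\sigma/2}
=e^{\sigma g(\sigma)/2}h_{\omega_\sigma}^{\sigma/2}h_\eta^{1/2-\sigma/2}
\]
has slope $L/2$.
The family $\xi'_\sigma=k^th_\eta^{1/2-t}$ has slope $-(\alpha-1)D(\eta\|\varphi)/2$.
By the Cauchy--Schwarz inequality and \eqref{defx},
\[
|\langle\xi_\sigma,\xi'_\sigma\rangle|
=\bigl|\tr(x_\sigma^{1/2}k^th_\eta^{1-s})\bigr|
\le\|x_\sigma^{1/2}k^th_\eta^{1/2-s}\|_2
=Q_{1-2s,1}(\eta\|\psi)^{1/2}
=e^{-sD_{1-2s,1}(\eta\|\psi)} .
\]
Comparing this with \eqref{slope} and using \ref{K3}, we get $\alpha D(\eta\|\psi)\le(\alpha-1)D(\eta\|\varphi)-L<\infty$, as required.
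\end{proof}

\subsection{Questions and Comments}

Together with the DPI of \cite{HJ}, Theorems \ref{T1} and \ref{T2} answer all six questions of \cite{Ka}.
The range of the DPI cannot be enlarged, even for matrices \cite{Zh}.
The condition $z\ge\alpha-1$ in Theorem \ref{T1}(iii) is that of the order relation in \ref{K1}, and it is the range anticipated in \cite[Section 4.3]{Ka}.
We make no claim about that approximation for smaller $z$.

One point remains open in Theorem \ref{T4}.
For fixed states, the orders $\alpha>1$ such that $Q_{\alpha,z}<\infty$ for some $z$ form an interval, by Theorem \ref{T2}(ii).
Part (i) of Theorem \ref{T4} holds on the whole interval, while part (ii) excludes its right endpoint.

\begin{Ques}
If this interval contains its right endpoint, does \eqref{logE} hold there with a supremum in place of the maximum?
\end{Ques}

\begin{Cmt}
The extra hypothesis was used only to prove $D(\eta\|\varphi)<\infty$.
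The answer is therefore affirmative whenever the limit state $\eta$ has this property.
\end{Cmt}

\setcounter{section}{0}
\renewcommand{\thesection}{Appendix \Alph{section}}
\section{Equality in the H\"older and ALT inequalities}

The equality condition for H\"older's inequality in $L^r(\M)$ was found in \cite[Appendix B]{Ka} for $r\ge1$, and the case $r<1$ was left open there.
Our results give it for all $r>0$, with a stability estimate.
They also give the equality condition in Kosaki's ALT inequality \cite[Theorem 4]{Ko}.

\begin{Cor}
Let $p,q,r\in(0,\infty)$ with $1/r=1/p+1/q$.
Let $a\in L^p$ and $b\in L^q$ satisfy $\|a\|_p=\|b\|_q=1$.
\begin{enumerate}[label=\rm(\roman*)]
\item We have
\[
\|ab\|_r\le\exp\Bigl(-\tfrac14\min\bigl\{\tfrac1p,\tfrac1q,\tfrac14\bigr\}\,
\bigl\|\,|a|^p-|b^*|^q\bigr\|_1^2\Bigr).
\]
Moreover, $\|ab\|_r=1$ if and only if $|a|^p=|b^*|^q$.
\item If $a,b\ge0$ and $\gamma>1$, then equality holds in $\|\,|ab|^\gamma\|_{r/\gamma}\le\|a^\gamma b^\gamma\|_{r/\gamma}$ if and only if $ab=ba$.
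\end{enumerate}
\end{Cor}

\begin{proof}
Define states by $h_\psi=|a|^p$ and $h_\varphi=|b^*|^q$, and put $\alpha=r/p\in(0,1)$.
By \ref{F1} and \eqref{dict}, $\|ab\|_r^r=Q_{\alpha,r/2}$.
So (i) follows from Theorem \ref{T2}(iv).
In (ii), the two sides raised to the power $r/\gamma$ are $Q_{\alpha,r/2}$ and $Q_{\alpha,r/(2\gamma)}$, and Theorem \ref{T3} applies.
\end{proof}

\end{document}
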